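\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}

\begin{document}

\title{Polarizations and Degrees of Freedom of Bumblebee Gravity\\ beyond the Linearized Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polarizations of gravitational waves (GWs) in bumblebee gravity have been studied by perturbing special backgrounds, with conflicting counts of the degrees of freedom (DOFs).
We show that the full nonlinear action can be diagonalized.
After an algebraic change of variables it is the sum of an Einstein-Hilbert term, a Maxwell term and a scalar term, each with its own metric, subject to one algebraic constraint.
This has four consequences.
(i) Under two inequalities on the norm of the bumblebee field, every background carries five radiative modes in every direction, whether the field is timelike, spacelike or null. We give their polarizations exactly in the coupling. A sixth mode is transported along the field.
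(ii) For a timelike field and any smooth potential, the nonlinear Cauchy problem has a unique local solution for smooth data. For analytic data the field may be of any type.
(iii) The nonlinear theory has six DOFs, all of which are present in flat spacetime.
(iv) The linearized theory is not equivalent to any local metric model of the Standard-Model Extension, of any derivative order.
\end{abstract}
\maketitle

\section{Introduction}

A gravitational wave (GW) can have up to six polarizations in a metric theory of gravity \cite{Eardley}, and general relativity (GR) uses two of them.
Polarizations therefore test for additional gravitational fields.
A widely used example is the bumblebee model, in which a vector field $B_\mu$ couples to the Ricci tensor and acquires a vacuum value $b_\mu$ that breaks Lorentz symmetry \cite{KS,K04}.
It is a standard realization of the gravity sector of the Standard-Model Extension (SME) \cite{BK}.

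Liang, Xu, Lu and Shao \cite{Liang} classified the plane waves of this model in flat spacetime.
They found five degrees of freedom (DOFs) when $b^\mu$ has no component transverse to the wave.
For a generic direction they found two pairs of solutions, discarded one pair on observational grounds, and concluded that there are two DOFs.
They also conjectured that the linearized model is equivalent to an SME model with higher derivatives.

Later work has refined the linear picture.
Zhu and Li \cite{ZhuLi} added a $B^2R$ coupling and obtained the polarizations for timelike $b^\mu$ by boosting from its rest frame.
Belchior {\it et al.}\ \cite{Belchior} studied a nonlocal extension that has the same poles as the local model, and found a displaced Maxwell pole and a massive pole beside the tensor pole.
The existence of three branches in flat spacetime is thus known.
Perturbations have also been analyzed on particular spherical backgrounds \cite{LiuBH,Araujo} and on cosmological ones \cite{Lai,DeFelice,Bruck}, where an additional scalar mode is found for generic curvature couplings \cite{DeFelice,Bruck}.
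Without the curvature coupling, self-interacting vector fields can lose hyperbolicity \cite{Clough,Coates}, and the bumblebee field is no exception \cite{BPW}.
These studies leave open which waves the model carries on a general background, and whether its nonlinear equations can be evolved at all.

In this paper we answer the first question, and we answer the second for a timelike field.
Our tool is an exact diagonal form of the action.
Metric redefinitions along a vector field are well known \cite{Foster,Kimura}, and the metric $q_{\mu\nu}$ used below is the Einstein-frame metric of the metric-affine bumblebee model \cite{Delhom}.
It is also known that the norm of a vector coupled to the Ricci scalar behaves as a scalar field \cite{EPU,Ramazanoglu}.
The new point is that, in the metric model with the Ricci tensor coupling, a rescaling of $B_\mu$ removes all the remaining kinetic mixing.
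The theory then has the structure of GR with charged dust, to which Leray's method \cite{Leray} applies.

We give the diagonal action in Sec.~\ref{diag} and the polarizations in Sec.~\ref{pol}.
Section~\ref{nonlin} treats the nonlinear Cauchy problem, Sec.~\ref{sme} the relation to the SME, and Sec.~\ref{disc} concludes.
The two longer derivations are in Appendices~\ref{appA} and \ref{appB}.
We use the signature $(-,+,+,+)$ and $c=1$.

\section{Diagonal Form of the Action}
\label{diag}

The action is \cite{K04}
\begin{equation}
\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{1}{2\kappa}\left(R+\xi B^\mu B^\nu R_{\mu\nu}\right)-\frac14B_{\mu\nu}B^{\mu\nu}-V(X)\right]+S_m ,
\end{equation}
where $\kappa=8\pi G$, $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$ and $X=B^\mu B_\mu$.
Matter couples only to $g_{\mu\nu}$.
We assume $\xi\neq0$ and $B_\mu\neq0$, and allow any smooth potential.
We denote
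\begin{equation}
\rho=\frac{\xi}{\kappa},\qquad \zeta=\xi(1-2\rho),\qquad D=1+\xi X,\qquad Z=1-\frac{\xi\rho X}{2D},
\end{equation}
and introduce three inverse metrics,
\begin{subequations}
\label{metrics}
\begin{align}
G_{\rm T}^{\mu\nu}&=g^{\mu\nu}+\xi B^\mu B^\nu ,\\
G_{\rm V}^{\mu\nu}&=Zg^{\mu\nu}+\frac{\xi\rho}{2D}B^\mu B^\nu ,\\
G_{\rm S}^{\mu\nu}&=(3D+\zeta X)g^{\mu\nu}-\zeta B^\mu B^\nu .
\end{align}
\end{subequations}
We write $G_I(p)=G_I^{\mu\nu}p_\mu p_\nu$.
Relative to $g^{\mu\nu}$, their eigenvalues across and along $B_\mu$ are $(1,D)$, $(Z,1)$ and $(3D+\zeta X,3D)$.
Since $3D+\zeta X=4DZ-1$, all these numbers are positive exactly when
\begin{equation}
\label{cond}
D>0,\qquad 3D+\zeta X>0 .
\end{equation}
The three metrics are then Lorentzian.
We assume Eq.~\eqref{cond} throughout. It holds whenever $\xi X$ and $\xi\rho X$ are small.

The new variables are $X$ and
\begin{equation}
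\label{map}
q_{\mu\nu}=\sqrt D\left(g_{\mu\nu}-\frac{\xi}{D}B_\mu B_\nu\right),\qquad A_\mu=D^{-\rho/2}B_\mu .
\end{equation}
We have $q^{\mu\nu}=G_{\rm T}^{\mu\nu}/\sqrt D$, so they obey the constraint
\begin{equation}
\label{norm}
q^{\mu\nu}A_\mu A_\nu=Y(X)\equiv XD^{1/2-\rho}.
\end{equation}
Conversely, given $(q_{\mu\nu},A_\mu,X)$, we define
\begin{equation}
\label{inverse}
g_{\mu\nu}=D^{-1/2}q_{\mu\nu}+\xi D^{\rho-1}A_\mu A_\nu,\qquad B_\mu=D^{\rho/2}A_\mu .
\end{equation}
If Eq.~\eqref{norm} holds, the rank-one inversion formula shows that $g_{\mu\nu}$ is Lorentzian and that $g^{\mu\nu}B_\mu B_\nu=X$.
The change of variables is thus a pointwise diffeomorphism onto the surface \eqref{norm}.
This surface is regular because $A_\mu\ne0$, so we may impose the constraint with a multiplier $\ell$.

We show in Appendix~\ref{appA} that, up to a boundary term, Eq.~\eqref{action} is exactly
\begin{align}
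\label{diagaction}
S=\int d^4x\bigg\{&\sqrt{-q}\left[\frac{R[q]}{2\kappa}+\ell\left(q^{\mu\nu}A_\mu A_\nu-Y\right)\right]\nonumber\\
&-\sqrt{-g}\left[\frac{D^\rho}{4Z}G_{\rm V}^{\mu\alpha}G_{\rm V}^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}
+\frac{\xi\rho}{16D^2}G_{\rm S}^{\mu\nu}\partial_\mu X\partial_\nu X+V\right]\bigg\}+S_m ,
\end{align}
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$.
The independent fields are $q_{\mu\nu}$, $A_\mu$, $X$ and $\ell$, while $g_{\mu\nu}$ and $B_\mu$ stand for the expressions \eqref{inverse}.
Because $\xi\rho=\xi^2/\kappa>0$, each of the three kinetic terms has the standard sign.

\section{Polarization Content}
\label{pol}

We first solve the equations in flat spacetime, where the results can be compared with Ref.~\cite{Liang}, and then pass to an arbitrary background.

\subsection{Linearized regime}

Let $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $B_\mu=b_\mu+\delta B_\mu$, with $b_\mu$ constant and $V=V'=0$, $V''=\lambda\ge0$ on the background.
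In this section $X$, $D$, $Z$ and $G_I$ take their background values, and indices are moved with $\eta_{\mu\nu}$.
We write
\begin{equation}
\delta q_{\mu\nu}=\sqrt D\,H_{\mu\nu},\qquad \delta A_\mu=D^{-\rho/2}a_\mu,\qquad \delta X=-\frac{2D}{\xi}\phi .
\end{equation}
Equations~\eqref{inverse} and \eqref{norm} become
\begin{gather}
\label{hsplit}
h_{\mu\nu}=H_{\mu\nu}+\frac{\xi}{D}(b_\mu a_\nu+a_\mu b_\nu)+P_{\mu\nu}\phi,\qquad
P_{\mu\nu}\equiv\eta_{\mu\nu}+\frac{\zeta}{D}b_\mu b_\nu ,\\
\label{C}
\mathcal C\equiv2b^\mu a_\mu-Db^\mu b^\nu H_{\mu\nu}+\frac{2D+\zeta X}{\xi}\phi=0 .
\end{gather}
The multiplier term is $L\,\mathcal C$ with $L=D^{1-\rho}\ell$, and a conserved source adds $T^{\mu\nu}h_{\mu\nu}/2$.
Varying $H_{\mu\nu}$, $a_\mu$ and $\phi$ gives
\begin{subequations}
\label{lin}
\begin{align}
\label{linT}
\mathcal G^{\mu\nu}[H]&=\kappa\left(T^{\mu\nu}-2DL\,b^\mu b^\nu\right),\\
\label{linV}
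Z^{-1}G_{\rm V}^{\mu\alpha}G_{\rm V}^{\nu\beta}\partial_\mu(\partial_\alpha a_\beta-\partial_\beta a_\alpha)&=-\frac{\xi}{D}T^{\nu\mu}b_\mu-2L\,b^\nu ,\\
\label{linS}
\left(G_{\rm S}^{\mu\nu}\partial_\mu\partial_\nu-M^2\right)\phi&=-\kappa P_{\mu\nu}T^{\mu\nu}-\frac{2}{\rho}(2D+\zeta X)L .
\end{align}
\end{subequations}
Here $M^2=8\lambda D^2/(\xi\rho)\geq0$, and $\mathcal G^{\mu\nu}$ is the linearized Einstein tensor about the flat metric $\gamma_{\mu\nu}=\eta_{\mu\nu}-\xi b_\mu b_\nu/D$, with indices raised by its inverse $G_{\rm T}^{\mu\nu}$.
The divergence of Eq.~\eqref{linV} gives
\begin{equation}
\label{transport}
b^\mu\partial_\mu L=0 .
\end{equation}

The general solution now follows.
We choose any $L$ that is constant along $b^\mu$.
Equations~\eqref{lin} are then independent Einstein, Maxwell and Klein-Gordon equations, with conserved sources in the first two.
Any solution of them can be made to satisfy Eq.~\eqref{C} by the shift
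\begin{equation}
\label{shift}
a_\mu\to a_\mu+\partial_\mu\theta,\qquad 2b^\mu\partial_\mu\theta=-\mathcal C ,
\end{equation}
which is the axial-gauge step familiar in bumblebee models \cite{BFK,Belchior}.
By Eq.~\eqref{hsplit}, this shift adds a pure gauge term to $h_{\mu\nu}$.
Hence the constraint places no restriction on the curvature.

The solutions are therefore labeled by two tensor modes, two vector modes, one scalar mode, and two functions that are constant along $b^\mu$.
These functions are $L$ and the homogeneous part of $\theta$, and together they form a sixth DOF.
It is the counterpart of the nonpropagating massive mode of the minimally coupled model \cite{BFK}.
Matter does not source $L$, so radiation emitted into the vacuum has $L=0$.

As a check, for $T^{\mu\nu}=0$ the three terms of Eq.~\eqref{hsplit} contribute $2\kappa XL(1+\xi X/D)$, $4\xi XL/D$ and $-G_{\rm S}^{\mu\nu}\partial_\mu\partial_\nu\phi/D$ to the Ricci scalar.
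With $V'=\lambda\,\delta X$, their sum gives $DL=\rho R/4-V'$.
Equation~\eqref{transport} is thus the conservation law $b^\mu\partial_\mu(4V'-\rho R)=0$ of Ref.~\cite{Liang}.

We now set $L=0$ and $T^{\mu\nu}=0$, and consider waves with $p_\mu=\omega(-1,0,0,n)$.
We take an observer whose time axis is timelike, and whose time slices are spacelike, for the three metrics.
Each branch then has one positive frequency for every nonzero wave vector.
We denote
\begin{equation}
d=b^t-nb^z=-\frac{b\cdot p}{\omega},\qquad \bar b_i=(b^x,\,b^y,\,b^z-nb^t).
\end{equation}
The tidal field is
\begin{equation}
R_{titj}=\frac{\omega^2}{2}\hat h_{ij},\qquad \hat h_{ij}=\Pi_i^\mu\Pi_j^\nu h_{\mu\nu},\qquad \Pi_i^\mu=\delta_i^\mu+n\,\delta_i^z\delta_t^\mu .
\end{equation}
It is gauge invariant because $\Pi_i^\mu p_\mu=0$.
The plus, cross and breathing amplitudes are $h_+=(\hat h_{xx}-\hat h_{yy})/2$, $h_\times=\hat h_{xy}$ and $\Theta=(\hat h_{xx}+\hat h_{yy})/2$.
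The vector-x, vector-y and longitudinal amplitudes are $\hat h_{xz}$, $\hat h_{yz}$ and $\hat h_{zz}$.

\subsection{Case (I): $b\cdot p\neq0$}
\label{caseI}

In this case Eq.~\eqref{shift} is solved by a plane wave.
To compute $\hat h_{ij}$ we may take $H_{\mu\nu}$ transverse and traceless with respect to $G_{\rm T}$, with $H_{t\mu}=0$.
Likewise we may take $a_\mu$ transverse with respect to $G_{\rm V}$, with $a_t=0$.

The two tensor modes have $1-n^2=\xi d^2$ and
\begin{equation}
\label{polT}
\hat h_{ij}=H_{ij},\qquad H_{ij}\left(n\,\delta^j_z-\xi d\,b^j\right)=0,\qquad\left(\delta^{ij}+\xi b^ib^j\right)H_{ij}=0 .
\end{equation}
The two vector modes have $2DZ(1-n^2)=\xi\rho d^2$ and
\begin{equation}
\label{polV}
\hat h_{ij}=\frac{\xi}{D}\left(\bar b_ia_j+a_i\bar b_j\right),\qquad a_j\left(2DZn\,\delta^j_z-\xi\rho d\,b^j\right)=0 .
\end{equation}
The scalar mode has $(3D+\zeta X)(1-n^2)+\zeta d^2=M^2/\omega^2$ and
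\begin{equation}
\label{polS}
\hat h_{ij}=\left(\delta_{ij}-n^2\delta_i^z\delta_j^z+\frac{\zeta}{D}\bar b_i\bar b_j\right)\phi .
\end{equation}
These formulas are exact in $\xi$ and hold for timelike, spacelike and null $b^\mu$.
The names refer to the fields $H_{\mu\nu}$, $a_\mu$ and $\phi$. In a generic direction each branch excites a mixture of the six polarizations.

The tensor branch is the first solution in Sec.~III\,A of Ref.~\cite{Liang}.
The vector branch is the second solution there, which was discarded.
It has the same wave operator, and Eq.~\eqref{polV} reproduces the relation
\begin{equation}
(b_x^2+b_y^2)\,\Theta=(b_x^2-b_y^2)h_++2b^xb^yh_\times .
\end{equation}
The breathing and tensor amplitudes are indeed comparable within this branch.
Its overall amplitude is independent, however, and we show in Sec.~\ref{sme} that matter excites it only at relative order $\xi\rho\,b^\mu b^\nu$.

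The scalar branch appears in Ref.~\cite{Liang} only for $b^x=b^y=0$.
There the derivative terms of the wave operator and the polarization agree with ours.
The mass term is printed with the opposite sign.
Our sign is the one required by $V'=\rho R/4$, as checked above, and the scalar is not a tachyon for $\lambda>0$.

\subsection{Case (II): $b\cdot p=0$}

Equations~\eqref{polT}--\eqref{polS} still give the tidal fields of exact solutions of the linearized equations.
The difference is that Eq.~\eqref{shift} is now solved by $\theta=-(m\cdot x)\,\mathcal C/2$, where $m\cdot b=1$ and $\mathcal C$ is evaluated on the unshifted plane wave.
The curvature remains periodic, but $\delta B_\mu$ grows linearly along $b^\mu$ unless $\mathcal C=0$.

For the massless branches this case means $n=1$ and $b^t=b^z$, which is the special direction $\beta^\star$ of Ref.~\cite{Liang}.
Then $\bar b_z=0$, $X=b_x^2+b_y^2$ and $\hat h_{iz}=0$, and the traces of Eqs.~\eqref{polT}--\eqref{polS} add up to
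\begin{equation}
2\Theta=\frac{\xi}{D}\,\mathcal C .
\end{equation}
Strictly periodic solutions therefore show only the plus and cross polarizations, as stated in Ref.~\cite{Liang}.
The general solution also has a breathing polarization, whose amplitude measures the secular growth of $\delta B_\mu$.
If $b^\mu$ is null and parallel to $p^\mu$, then $\bar b_i=0$ and the vector modes exert no tidal force.

\subsection{Curved backgrounds}
\label{curved}

The field equations of the action \eqref{action} are linear in the second derivatives of $g_{\mu\nu}$ and $B_\mu$.
The coefficients of these derivatives depend only on the undifferentiated fields, and they do not involve $V$.
Consider a point $x$ of any solution, in a local inertial frame.
The principal symbol at $x$ equals the full symbol of the flat-space equations with $b_\mu=B_\mu(x)$ and $V\equiv0$, for which every constant $b_\mu$ is a solution.
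Its kernel thus consists of the plane-wave solutions of Eqs.~\eqref{C} and \eqref{lin} with $M=0$ and $T^{\mu\nu}=0$.

If $B\cdot p\ne0$, then $L=0$ and $\theta$ is fixed.
Modulo diffeomorphisms, the kernel is the direct sum of those branches whose cones contain $p$.
If $B\cdot p=0$, then $a_\mu\propto p_\mu$ with $H_{\mu\nu}=\phi=L=0$ is a solution that is not a diffeomorphism.
On every background, the characteristic covectors are therefore exactly the solutions of
\begin{equation}
\label{char}
(B\cdot p)\,G_{\rm T}(p)\,G_{\rm V}(p)\,G_{\rm S}(p)=0 .
\end{equation}

The leading amplitude of a short wave lies in this kernel.
For $B\cdot p\neq0$, its polarization is given by Eqs.~\eqref{polT}--\eqref{polS} with the local value of $B_\mu$.
This requires no symmetry, and the field need not be near the minimum of $V$.
For $\xi=2\kappa$ we have $DG_{\rm V}=G_{\rm S}/3=G_{\rm T}$, so all five modes share one cone on every background.
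Table~\ref{tab} summarizes the results.

\begin{table}[h]
\renewcommand\arraystretch{1.3}
\caption{Modes of the bumblebee model on any background obeying Eq.~\eqref{cond}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Branch & Field & Characteristics & DOFs & Polarization\\
\hline
Tensor & $q_{\mu\nu}$ & $G_{\rm T}(p)=0$ & 2 & Eq.~\eqref{polT}\\
Vector & $F_{\mu\nu}$ & $G_{\rm V}(p)=0$ & 2 & Eq.~\eqref{polV}\\
Scalar & $X$ & $G_{\rm S}(p)=0$ & 1 & Eq.~\eqref{polS}\\
Transported & $\ell,\ \theta$ & $B\cdot p=0$ & 1 & nonradiative\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Nonlinear Degrees of Freedom}
\label{nonlin}

Real characteristics alone do not guarantee that the equations can be solved, so we now turn to the Cauchy problem without matter.
In Eq.~\eqref{diagaction}, the multiplier produces a current proportional to $\ell A^\mu$ and a stress tensor proportional to $\ell A^\mu A^\nu$.
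These are the sources of a charged dust, as in Dirac's electrodynamics with a potential of fixed norm \cite{Dirac}.
Here the metrics $G_{\rm V}$ and $G_{\rm S}$ also depend on the dust velocity.

The data on a three-manifold $\Sigma$ are
\begin{equation}
\label{data}
(q_{ij},\,K_{ij}),\qquad(A_i,\,F_{\perp i}),\qquad(X,\,\partial_\perp X),
\end{equation}
where $q_{ij}$ is Riemannian, $K_{ij}$ is the extrinsic curvature, and $\perp$ denotes the unit normal of $q_{\mu\nu}$.
Equation~\eqref{norm} gives $A_\perp^2=q^{ij}A_iA_j-Y$, and we fix a sign for $A_\perp$.
The normal component of the $A_\mu$ equation is Gauss's law.
It contains the term $2\ell A_\perp$, so it determines $\ell$ and does not restrict the data.
We call the data admissible if
\begin{itemize}
\item Eq.~\eqref{cond} holds and $A_\perp^2>0$;
\item $\Sigma$ is spacelike for $G_{\rm V}$ and $G_{\rm S}$, as it is for $G_{\rm T}$;
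\item the Hamiltonian and momentum constraints of $q_{\mu\nu}$ hold.
\end{itemize}
The first two conditions are open. For $X<0$, the inequality $A_\perp^2>0$ is automatic.
In Appendix~\ref{appB} we prove the following result.

\medskip
{\it Let $\xi\neq0$ and let $V$ be smooth. Smooth admissible data with $X<0$ determine a smooth solution of the field equations of the action \eqref{action} in a neighborhood of $\Sigma$. The solution is locally unique up to diffeomorphisms and has a finite domain of dependence. If $V$ and the admissible data are analytic, existence and uniqueness hold in the analytic class for any sign of $X$.}
\medskip

In particular, evolution generates no further constraints.
The data \eqref{data} contain twenty functions.
Subtracting four constraints and four coordinate choices leaves twelve, so the nonlinear theory has six DOFs.
This is the number found in Sec.~\ref{pol}, and so no DOF is lost when the theory is linearized about flat spacetime.

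The result places no condition on the shape of the potential.
For $\xi=0$, by contrast, the longitudinal mode propagates in the metric $V'g^{\mu\nu}+2V''B^\mu B^\nu$, which changes signature when $V'$ passes through a simple zero \cite{Clough,Coates,BPW}.
The curvature coupling gives $X$ its own kinetic term and removes $V$ from the principal part.

\section{Comparison with the SME}
\label{sme}

Let $p$ satisfy $b\cdot p\neq0$ and lie off the three dispersion surfaces.
Equations~\eqref{C} and \eqref{lin} then have a unique plane-wave solution up to diffeomorphisms.
Solving in the de Donder and Lorenz gauges and using Eq.~\eqref{hsplit}, we find, up to a pure gauge term,
\begin{equation}
\label{response}
h_{\mu\nu}=2\kappa\,\frac{\gamma_{\mu\alpha}\gamma_{\nu\beta}-\frac12\gamma_{\mu\nu}\gamma_{\alpha\beta}}{G_{\rm T}(p)}\,T^{\alpha\beta}
+\frac{2\kappa\xi\rho Z}{D^2}\,\frac{b_{(\mu}J_{\nu)}}{G_{\rm V}(p)}
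+\kappa\,\frac{P_{\mu\nu}P_{\alpha\beta}T^{\alpha\beta}}{G_{\rm S}(p)+M^2},
\end{equation}
where $J_\nu=(G_{\rm V}^{-1})_{\nu\alpha}T^{\alpha\beta}b_\beta$.
Relative to the tensor term, the coefficient of the vector term is of order $\xi\rho\,b^\mu b^\nu$.
The absence of a large breathing signal can therefore bound this parameter, but it cannot remove the vector branch from the theory.

The linearized gravity sector of the SME, with operators of any dimension, has field equations of the form \cite{BK,KM}
\begin{equation}
\label{SME}
\mathcal O^{\mu\nu\alpha\beta}(\partial)\,h_{\alpha\beta}=\kappa T^{\mu\nu},
\end{equation}
where $\mathcal O$ is a gauge-invariant differential operator with constant coefficients.
We take the conjecture of Ref.~\cite{Liang} to mean that, for $\lambda>0$, some such equation is satisfied by the response \eqref{response} for every conserved source.
This is impossible.

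To see it, choose a null $p_\mu$ with $b\cdot p\ne0$, scaled so that $\zeta(b\cdot p)^2\ne M^2$.
None of the denominators in Eq.~\eqref{response} vanishes.
Choose $e_\mu\ne0$ orthogonal to $b^\mu$ and $p^\mu$, and set
\begin{equation}
h_{\mu\nu}=0,\qquad\delta B_\mu=e_\mu e^{ip\cdot x},\qquad
T_{\mu\nu}=\frac{\rho}{2}(b\cdot p)(p_\mu e_\nu+e_\mu p_\nu)\,e^{ip\cdot x}.
\end{equation}
The source is conserved and nonzero.
In our variables $a_\mu=\delta B_\mu$, $H_{\mu\nu}=-2\xi b_{(\mu}a_{\nu)}/D$ and $\phi=L=0$.
Substitution shows that Eqs.~\eqref{C} and \eqref{lin} hold.
By uniqueness, the response to this source is pure gauge, which contradicts Eq.~\eqref{SME}.
Since $p$ can be arbitrarily small, the argument also excludes a derivative expansion that converges near $p=0$.

The obstruction comes from the independently conserved part of the bumblebee stress tensor, which is set aside in the derivation of the minimal SME equations \cite{BK,Seifert}.
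Our argument shows that higher derivatives of the metric cannot absorb it.

\section{Discussion and Conclusion}
\label{disc}

We have shown that bumblebee gravity is exactly a theory of a metric, a Maxwell field and a scalar field that propagate on three cones and are tied by one algebraic constraint.
The number of radiative modes is five for every direction and every background obeying Eq.~\eqref{cond}.
The direction affects only their speeds and their projections onto the six polarizations of a detector.
Together with the mode transported along $B^\mu$, they account for all six DOFs of the nonlinear theory.
For a timelike field, the reduced equations of Appendix~\ref{appB} give a local existence and uniqueness theorem, and they may serve as a starting point for dynamical studies of compact objects.

Three limitations should be noted.
First, the existence theorem is local in time.
The density $\ell$ can have either sign, and we make no claim of positive energy or long-time stability; both are delicate already for $\xi=0$ \cite{BGPV,BPW}.
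Second, for a spacelike or null field the plane $B\cdot p=0$ meets the wave cones.
Strict hyperbolicity then fails, and we have solved the Cauchy problem only for analytic data.
Third, Eq.~\eqref{response} describes weak sources without self-gravity, so it does not yet give the waveform of a compact binary.

\appendix

\section{Calculation details for the diagonal form}
\label{appA}

We include a coupling $\sigma XR$, which costs no extra work.
In this appendix $C=1+\sigma X$, $D=C+\xi X$ and $\tau=\xi+2\sigma$.
The main text has $\sigma=0$.
The symbol $\simeq$ means equality up to a divergence.

We first assume $X<0$, and choose an orthonormal frame with $e_0=u=B/\sqrt{-X}$.
For a scalar $f$ we write $\dot f=e_0f$ and $f_i=e_if$.
With $c_{abc}=g([e_a,e_b],e_c)$ and $v_a=c_{ab}{}^b$, the standard frame expression for the scalar curvature is
\begin{equation}
R=-\tfrac14c_{abc}c^{abc}-\tfrac12c_{abc}c^{acb}+v_av^a+2\nabla_\mu v^\mu .
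\end{equation}
We write $c_{0i0}=-\alpha_i$, $c_{ij0}=-2\varpi_{ij}$, $c_{0ij}=-k_{ij}$ and $c_{ijj}=w_i$.
Then $\alpha_i$, $\varpi_{ij}$ and $k_{(ij)}$ are the acceleration, twist and expansion tensor of $u$.
Let $k=k_{ii}$, $\mathcal K=k_{(ij)}k_{(ij)}-k^2$ and $\varpi^2=\varpi_{ij}\varpi_{ij}$.
We have $v=ku+(w_i-\alpha_i)e_i$ and
\begin{align}
\label{Rsplit}
R&=Q+\mathcal K+\varpi^2-2\alpha_iw_i+2\nabla_\mu v^\mu ,\\
Q&\equiv-\tfrac14c_{ijk}c_{ijk}-\tfrac12c_{ijk}c_{ikj}+w_iw_i-2k_{ij}\varpi_{ij} .
\end{align}
The Raychaudhuri identity is $R_{\mu\nu}u^\mu u^\nu=-\mathcal K+\varpi^2-\nabla_\mu(ku^\mu-\alpha^\mu)$.
Using $\xi B^\mu B^\nu=(C-D)u^\mu u^\nu$ and integrating by parts, we get
\begin{align}
\label{Lg}
CR+\xi B^\mu B^\nu R_{\mu\nu}\simeq{}&C(Q-2\alpha_iw_i)-2C_iw_i+D\mathcal K+(2C-D)\varpi^2\nonumber\\
&-\tau k\dot X+\tau\alpha_iX_i .
\end{align}

Let $q_{\mu\nu}$ be the metric with orthonormal frame $(e_0/N,\,e^{-s}e_i)$, where $s=s(X)$ and $N=Ce^{-s}$.
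The commutators of this frame give
\begin{gather}
c_{ijk}\to e^{-s}(c_{ijk}-s_i\delta_{jk}+s_j\delta_{ik}),\qquad
\alpha_i\to e^{-s}(\alpha_i+N_i/N),\nonumber\\
k_{ij}\to(k_{ij}+\dot s\,\delta_{ij})/N,\qquad
\varpi_{ij}\to Ne^{-2s}\varpi_{ij}.
\end{gather}
Hence $w_i\to e^{-s}(w_i-2s_i)$ and $Q\to e^{-2s}(Q-2w_is_i+2s_is_i)$.
We apply Eq.~\eqref{Rsplit} to $q_{\mu\nu}$, with $\sqrt{-q}=Ne^{3s}\sqrt{-g}$ and $\tilde D\equiv e^{4s}/C$, and find
\begin{align}
\label{Lq}
\frac{\sqrt{-q}}{\sqrt{-g}}R[q]\simeq{}&C(Q-2\alpha_iw_i)-2C_iw_i+\tilde D(\mathcal K-4k\dot s-6\dot s^2)+\frac{C^2}{\tilde D}\varpi^2\nonumber\\
&+4C\alpha_is_i-2Cs_is_i+4C_is_i .
\end{align}
We now require
\begin{equation}
\label{choice}
\tilde D=D,\qquad\frac{ds}{dX}=\frac{\tau}{4D}.
\end{equation}
For $\sigma=0$ both conditions hold identically with $e^{4s}=D$, and $q_{\mu\nu}$ is the metric in Eq.~\eqref{map}.
The difference between Eqs.~\eqref{Lg} and \eqref{Lq} is then
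\begin{equation}
\Delta=-\frac{\xi^2X^2}{D}\varpi^2+\frac{\tau\xi X}{D}\alpha_iX_i+\frac{3\tau^2}{8D}\dot X^2+\left(\frac{C\tau^2}{8D^2}-\frac{\sigma\tau}{D}\right)X_iX_i .
\end{equation}
With $E_\mu=B^\nu B_{\nu\mu}$, differentiation of $B_\mu=\sqrt{-X}\,u_\mu$ gives
\begin{equation}
X\alpha_i=-E_i-\tfrac12X_i,\qquad 4X^2\varpi^2=2E^\mu E_\mu-XB_{\mu\nu}B^{\mu\nu}.
\end{equation}
We also have $X_iX_i=(\partial X)^2+\dot X^2$ and $X\dot X^2=-(B\cdot\partial X)^2$. Therefore
\begin{equation}
\label{Delta}
\Delta=\frac{\xi^2X}{4D}B_{\mu\nu}B^{\mu\nu}-\frac{(\xi E_\mu+\tau\partial_\mu X)^2}{2D}
+\frac{\tau^2}{8D^2}\left(Cg^{\mu\nu}+\xi B^\mu B^\nu\right)\partial_\mu X\partial_\nu X .
\end{equation}

We set $\sigma=0$ and remove the assumption $X<0$.
Consider the Lagrangian
\[
\sqrt{-g}\,(R+\xi B^\mu B^\nu R_{\mu\nu}-\Delta)-\sqrt{-q}\,R[q].
\]
At fixed $g_{\mu\nu}$ and fixed derivatives of the fields, its Euler-Lagrange expressions are analytic in $B_\mu$ on the star-shaped set $D>0$.
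They vanish on the open subset $X<0$, and hence vanish identically.
The identity thus holds for spacelike and null fields as well.

It remains to remove the mixing between $E_\mu$ and $\partial_\mu X$.
Let $\epsilon=\xi\rho/(2D)$, so that $Z+\epsilon X=1$. Then
\begin{gather}
\label{mixed}
\frac{\Delta}{2\kappa}-\frac14B_{\mu\nu}B^{\mu\nu}=\mathcal M-\epsilon E\cdot\partial X-\frac{\epsilon}{2}(\partial X)^2+\frac{\epsilon}{8D}G_{\rm T}(\partial X),\\
\mathcal M\equiv-\frac Z4B_{\mu\nu}B^{\mu\nu}-\frac\epsilon2E^\mu E_\mu=-\frac{1}{4Z}G_{\rm V}^{\mu\alpha}G_{\rm V}^{\nu\beta}B_{\mu\nu}B_{\alpha\beta}.
\end{gather}
The rescaling $B_\mu=D^{\rho/2}A_\mu$ gives
\begin{equation}
B_{\mu\nu}=D^{\rho/2}F_{\mu\nu}+\epsilon\left(B_\nu\partial_\mu X-B_\mu\partial_\nu X\right).
\end{equation}
Let a hat denote the replacement of $B_{\mu\nu}$ by $D^{\rho/2}F_{\mu\nu}$, and let $W=X(\partial X)^2-(B\cdot\partial X)^2$. Expanding, we find
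\begin{equation}
\mathcal M=\hat{\mathcal M}+\epsilon\hat E\cdot\partial X-\tfrac12\epsilon^2W,\qquad E\cdot\partial X=\hat E\cdot\partial X-\epsilon W .
\end{equation}
The terms in $\hat E\cdot\partial X$ cancel in Eq.~\eqref{mixed}, which becomes
\begin{equation}
\hat{\mathcal M}+\frac{\epsilon^2}{2}W-\frac\epsilon2(\partial X)^2+\frac{\epsilon}{8D}G_{\rm T}(\partial X)=\hat{\mathcal M}-\frac{\epsilon}{8D}G_{\rm S}(\partial X).
\end{equation}
This proves Eq.~\eqref{diagaction}.

The polarizations extend to $\sigma\ne0$, the model of Ref.~\cite{ZhuLi}, when $C>0$ and $\tau\neq0$.
We impose Eq.~\eqref{choice} at the background value of $X$ only.
Equation~\eqref{Delta} then holds up to cubic terms.
In the inverse map $g_{\mu\nu}=e^{-2s}q_{\mu\nu}+(1-C/\tilde D)B_\mu B_\nu/X$, the last coefficient has the background value $\xi/D$ and the derivative $-\xi\tau/D^2$.
The quadratic action and Eq.~\eqref{hsplit} are therefore those of the main text with
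\begin{equation}
\kappa\to\kappa/C,\qquad\xi\to\xi/C,\qquad\delta X\to\tau\,\delta X/\xi,\qquad\lambda\to\lambda\xi^2/\tau^2,
\end{equation}
except for the coefficient of $\phi$ in $\mathcal C$.
By analyticity in $b_\mu$, this again holds for any sign of $X$.
When $L=0$ that coefficient affects only $\theta$, so Eqs.~\eqref{polT}--\eqref{polS}, \eqref{char} and \eqref{response} carry over with these replacements.

\section{Calculation details for the Cauchy problem}
\label{appB}

We use the following theorem of Leray \cite{Leray,Lich,CB}.
Consider a system $h_ju_j=r_j$, where each $h_j$ is a scalar differential operator.
Suppose that there are integers $m_k$ and $n_j$ such that $h_j$ has order $m_j-n_j$, and such that $r_j$ and the coefficients of $h_j$ are smooth functions of the derivatives of each $u_k$ of order at most $m_k-n_j-1$.
Let the derivatives of $u_k$ of order at most $m_k-1$ be given smoothly on $\Sigma$, compatibly with the equations.
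Suppose that, on these data, every $h_j$ is strictly hyperbolic with respect to the conormal of $\Sigma$.
Then there is a unique smooth local solution, and it has a finite domain of dependence.

We follow the classical treatment of dust \cite{Leray,CB}, in which the wave equations are differentiated along the flow.
We work in a coordinate patch with $\Sigma=\{x^0=0\}$. The local solutions are glued by uniqueness, as in GR.
In this appendix $A^\mu=q^{\mu\nu}A_\nu$, $\nabla$ is the connection of $q_{\mu\nu}$, and $\mathcal D=A^\mu\partial_\mu$.
On the surface \eqref{norm}, $A^\mu$ is a positive multiple of $B^\mu$.

\subsection{Reduced equations}

We write the part of Eq.~\eqref{diagaction} that does not contain $R[q]$ as
\begin{equation}
\mathcal L=-\tfrac14\mathfrak m^{\mu\alpha}\mathfrak m^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}-\tfrac12\mathfrak s^{\mu\nu}\partial_\mu X\partial_\nu X-\sqrt{-g}\,V+\sqrt{-q}\,\ell\,(A^\mu A_\mu-Y).
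\end{equation}
Here $\mathfrak m$ and $\mathfrak s$ are positive multiples of $G_{\rm V}$ and $G_{\rm S}$, and they depend on $(q,A,X)$ without derivatives.
Let $\mathcal H^{\mu\nu}=\mathfrak m^{\mu\alpha}\mathfrak m^{\nu\beta}F_{\alpha\beta}$, and let
\begin{equation}
\mathcal J^\nu=\left.\frac{\partial\mathcal L}{\partial A_\nu}\right|_F=2\sqrt{-q}\,\ell A^\nu+j^\nu(q,A,X,F,\partial X).
\end{equation}
The field equations are Eq.~\eqref{norm}, the vector equation $\partial_\mu\mathcal H^{\mu\nu}+\mathcal J^\nu=0$, the $X$ equation, and Einstein's equation for $q_{\mu\nu}$.
The stress tensor in the last one is an algebraic function of $(q,A,X,F,\partial X,\ell)$.

We introduce a second potential $\mathcal A_\mu$, set $F=d\mathcal A$, and treat $A_\mu$ as an independent unknown.
With $\Lambda=\mathfrak m^{\mu\nu}\partial_\mu\mathcal A_\nu$, the reduced equations are
\begin{subequations}
\begin{align}
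\label{ra}
A^\nu\nabla_\nu A_\mu-A^\nu F_{\nu\mu}-\tfrac12\partial_\mu Y&=0,\\
\label{rb}
\partial_\nu\mathcal J^\nu&=0,\\
\label{rc}
\partial_\mu\mathcal H^{\mu\nu}+\mathfrak m^{\nu\beta}\partial_\beta\Lambda+\mathcal J^\nu&=0,\\
\label{rd}
\partial_\mu(\mathfrak s^{\mu\nu}\partial_\nu X)+\partial\mathcal L/\partial X&=0,
\end{align}
\end{subequations}
together with Einstein's equation reduced in harmonic coordinates of $q_{\mu\nu}$.
The second derivatives in Eq.~\eqref{rc} combine into $\mathfrak m^{\nu\beta}\mathfrak m^{\mu\alpha}\partial_\mu\partial_\alpha\mathcal A_\beta$.
For $\psi=(q_{\mu\nu},\mathcal A_\mu,X)$, the system therefore has the form
\begin{subequations}
\label{schem}
\begin{align}
\label{s1}
G_\psi^{\mu\nu}(\psi,A)\,\partial_\mu\partial_\nu\psi&=r_1(\psi,\partial\psi,A,\partial A,\ell),\\
\label{s2}
\mathcal DA&=r_2(\psi,\partial\psi,A),\\
\label{s3}
\mathcal D\ell&=r_3(\psi,\partial\psi,\partial^2\psi,A,\partial A,\ell),
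\end{align}
\end{subequations}
where $G_\psi$ is $q^{-1}$, $\mathfrak m$ or $\mathfrak s$, according to the component of $\psi$.

We complete the data \eqref{data} as follows.
On $\Sigma$ we take unit lapse and zero shift, and fix $\partial_0q_{0\mu}$ by the harmonic condition.
We set $\mathcal A_i=A_i$, $\mathcal A_0=0$ and $\partial_0\mathcal A_i=F_{0i}$, and fix $\partial_0\mathcal A_0$ by $\Lambda=0$.
We obtain $A_0$ from Eq.~\eqref{norm}, and $\ell$ from Gauss's law $\partial_i\mathcal H^{i0}+\mathcal J^0=0$.
Finally, Eq.~\eqref{s2} gives $\partial_0A$ and Eq.~\eqref{s1} gives $\partial_0^2\psi$.
These steps are possible because $A^0\ne0$ and $G_\psi^{00}<0$.

\subsection{Solution of the reduced equations}

We apply $\mathcal D$ to Eq.~\eqref{s1}.
Second derivatives of $A$ then occur only in $\mathcal D\partial A$, and derivatives of $\ell$ only in $\mathcal D\ell$.
We eliminate them by
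\begin{equation}
\mathcal D\partial_\mu A=\partial_\mu r_2-(\partial_\mu A^\nu)\partial_\nu A,\qquad\mathcal D\ell=r_3 ,
\end{equation}
and obtain
\begin{equation}
\label{third}
A^\lambda G_\psi^{\mu\nu}\partial_\lambda\partial_\mu\partial_\nu\psi=r_4(\psi,\partial\psi,\partial^2\psi,A,\partial A,\ell).
\end{equation}
Equations~\eqref{third}, \eqref{s2} and \eqref{s3} form a Leray system with the indices
\begin{equation}
(m_\psi,m_A,m_\ell)=(3,2,1),\qquad(n_\psi,n_A,n_\ell)=(0,1,0).
\end{equation}

The symbols are $A\cdot p$ and $(A\cdot p)\,G_\psi(p)$.
Each factor is strictly hyperbolic with respect to $dx^0$, since $A^0\neq0$ and $G_\psi$ is Lorentzian with $G_\psi^{00}<0$.
Now let $X<0$.
A real $p\ne0$ with $A\cdot p=0$ is spacelike for $g^{\mu\nu}$, and Eqs.~\eqref{metrics} and \eqref{cond} give $G_\psi(p)>0$.
The two factors thus have no common real zero, and their product is strictly hyperbolic.
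Leray's theorem gives a unique smooth solution.
By construction, the residual of Eq.~\eqref{s1} is annihilated by $\mathcal D$ and vanishes on $\Sigma$.
Hence all of Eqs.~\eqref{schem} hold.

For analytic data of any type, we solve Eqs.~\eqref{s2}, \eqref{s1} and \eqref{s3} in turn for $\partial_0A$, $\partial_0^2\psi$ and $\partial_0\ell$.
The result is in Cauchy-Kovalevskaya form, with orders $1$, $2$ and $1$, and has a unique analytic solution.

\subsection{Propagation of the constraints}

The following steps apply in both cases.

First, contracting Eq.~\eqref{ra} with $A^\mu$ gives $\mathcal D(A^\mu A_\mu-Y)=0$.
Equation~\eqref{norm} therefore holds everywhere.

Second, let $\Omega=dA-F$, which is a closed two-form.
By the first step, Eq.~\eqref{ra} now reads $A^\nu\Omega_{\nu\mu}=0$.
Cartan's formula shows that $\Omega$ is Lie transported by $A^\mu$.
On $\Sigma$ we have $\Omega_{ij}=0$, and $A^\nu\Omega_{\nu i}=0$ then gives $\Omega_{0i}=0$.
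Hence $F=dA$.

Third, the divergence of Eq.~\eqref{rc}, together with Eq.~\eqref{rb}, gives the wave equation $\partial_\nu(\mathfrak m^{\nu\beta}\partial_\beta\Lambda)=0$.
On $\Sigma$ we have $\Lambda=0$.
The $\nu=0$ component of Eq.~\eqref{rc} and Gauss's law give $\partial_0\Lambda=0$ there.
Hence $\Lambda=0$, and the vector equation holds.

Fourth, the Euler-Lagrange equations of $A_\mu$, $X$ and $\ell$ now all hold, so the stress tensor of the covariant Lagrangian $\mathcal L$ is conserved.
The Bianchi identity then gives a homogeneous wave equation for the harmonic gauge functions.
They vanish on $\Sigma$ by construction, and their normal derivatives vanish by the Einstein constraints \cite{CB}.
They therefore vanish everywhere, and the full Einstein equation holds.
By Sec.~\ref{diag}, the fields \eqref{inverse} solve the equations of the action \eqref{action}.

For uniqueness, take any solution with the given data.
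We pass to harmonic coordinates with unit lapse and zero shift on $\Sigma$.
We set $\mathcal A=A+d\vartheta$, where $\vartheta$ solves the linear wave equation $\Lambda=0$ with $\vartheta=0$ and $\partial_0\vartheta=-A_0$ on $\Sigma$.
Equation~\eqref{ra} is the gradient of Eq.~\eqref{norm}, and Eq.~\eqref{rb} is the divergence of the vector equation.
The solution thus obeys the reduced system with the data constructed above, and coincides with the one already found.

\begin{thebibliography}{99}
\bibitem{Eardley} D.~M. Eardley, D.~L. Lee, and A.~P. Lightman, Phys. Rev. D {\bf 8}, 3308 (1973).
\bibitem{KS} V.~A. Kosteleck\'y and S. Samuel, Phys. Rev. D {\bf 40}, 1886 (1989).
\bibitem{K04} V.~A. Kosteleck\'y, Phys. Rev. D {\bf 69}, 105009 (2004).
\bibitem{BK} Q.~G. Bailey and V.~A. Kosteleck\'y, Phys. Rev. D {\bf 74}, 045001 (2006).
\bibitem{Liang} D. Liang, R. Xu, X. Lu, and L. Shao, ``Polarizations of gravitational waves in the bumblebee gravity model,'' arXiv:2207.14423.
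\bibitem{ZhuLi} J. Zhu and H. Li, ``Reference frames and gravitational-wave polarizations: Symmetry classification and preferred-frame phenomenology,'' arXiv:2607.00539.
\bibitem{Belchior} F.~M. Belchior, J.~R. Nascimento, A.~Yu. Petrov, and P.~J. Porf\'irio, ``A nonlocal extension of bumblebee gravity,'' arXiv:2612.44722.
\bibitem{LiuBH} H.-F. Liu, W. Liu, Y.-X. Liu, Q. Su, and D.-f. Zeng, ``Gravitational-bumblebee perturbations: Exact decoupling and isospectrality,'' arXiv:2605.02820.
\bibitem{Araujo} A.~A. Ara\'ujo Filho, ``An exact Simpson-Visser family in bumblebee gravity,'' arXiv:2610.21701.
\bibitem{Lai} X.-B. Lai {\it et al.}, ``Stability analysis of cosmological perturbations in the bumblebee model: Parameter constraints and gravitational waves,'' arXiv:2509.13958.
\bibitem{DeFelice} A. De Felice and A. Hell, ``On the cosmological degrees of freedom of Proca field with non-minimal coupling to gravity,'' arXiv:2503.07454.
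\bibitem{Bruck} C. van de Bruck {\it et al.}, ``A no-go theorem in bumblebee vector-tensor cosmology,'' arXiv:2509.11647.
\bibitem{Clough} K. Clough, T. Helfer, H. Witek, and E. Berti, Phys. Rev. Lett. {\bf 129}, 151102 (2022).
\bibitem{Coates} A. Coates and F.~M. Ramazano\u{g}lu, Phys. Rev. Lett. {\bf 129}, 151103 (2022).
\bibitem{BPW} Q.~G. Bailey, R. Potting, and D.~T. Walter-Cardona, ``Stability and dynamics of bumblebee models,'' arXiv:2610.21066.
\bibitem{Foster} B.~Z. Foster, Phys. Rev. D {\bf 72}, 044017 (2005).
\bibitem{Kimura} R. Kimura, A. Naruko, and D. Yoshida, ``Extended vector-tensor theories,'' arXiv:1608.07066.
\bibitem{Delhom} A. Delhom, J.~R. Nascimento, G.~J. Olmo, A.~Yu. Petrov, and P.~J. Porf\'irio, Eur. Phys. J. C {\bf 81}, 287 (2021).
\bibitem{EPU} G. Esposito-Far\`ese, C. Pitrou, and J.-P. Uzan, ``Vector theories in cosmology,'' arXiv:0912.0481.
\bibitem{Ramazanoglu} F.~M. Ramazano\u{g}lu, ``Jordan frame beyond scalar-tensor theories,'' arXiv:1901.00194.
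\bibitem{Leray} J. Leray, {\it Hyperbolic Differential Equations} (Institute for Advanced Study, Princeton, 1953).
\bibitem{BFK} R. Bluhm, S.-H. Fung, and V.~A. Kosteleck\'y, Phys. Rev. D {\bf 77}, 065020 (2008).
\bibitem{Dirac} P.~A.~M. Dirac, Proc. R. Soc. A {\bf 209}, 291 (1951).
\bibitem{KM} V.~A. Kosteleck\'y and M. Mewes, Phys. Lett. B {\bf 757}, 510 (2016).
\bibitem{Seifert} M.~D. Seifert, ``Vector models of gravitational Lorentz symmetry breaking,'' arXiv:0903.2279.
\bibitem{BGPV} R. Bluhm, N.~L. Gagne, R. Potting, and A. Vrublevskis, Phys. Rev. D {\bf 77}, 125007 (2008).
\bibitem{Lich} A. Lichnerowicz, {\it Relativistic Hydrodynamics and Magnetohydrodynamics} (Benjamin, New York, 1967).
\bibitem{CB} Y. Choquet-Bruhat, {\it General Relativity and the Einstein Equations} (Oxford University Press, Oxford, 2009).
\end{thebibliography}

\end{document}
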